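\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\LL}{\operatorname{LL}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Conf}{\operatorname{Conf}}

\begin{document}

\title[The $K(\pi,1)$ problem for bifurcation diagrams]
{The $K(\pi,1)$ problem for bifurcation diagrams along an arbitrary
$\mu$-constant stratum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a general member of an arbitrary $\mu$-constant stratum of
isolated hypersurface singularities. We show that the complement of its
bifurcation diagram of functions is a $K(\pi,1)$ space if and only if the
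singularity is simple. Thus the theorem of Looijenga and Lyashko extends to
no other stratum, whatever its modality or number of variables. In most cases
we construct a free abelian subgroup of the fundamental group whose rank
exceeds the homotopical dimension of the complement. Its rank is controlled by
the non-coalescence theorem of Gabrielov, Lazzeri and L\^e.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Looijenga and Lyashko \cite{Lo,Ly} says that the
complement of the bifurcation diagram of functions of a simple singularity is
a $K(\pi,1)$ space. Arnold asked whether this holds for other singularities
\cite[Problem 1975-11]{Ar}. In this paper we answer the question for the
general member of every $\mu$-constant stratum.

To state the result, let $f\colon(\C^n,0)\to(\C,0)$ have an isolated critical
point with Milnor number $\mu$. Let $(F_s)_{s\in B}$ be a good representative
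of its semiuniversal unfolding, where $B\subset\C^\mu$ is a small ball. Each
$F_s$ has critical values $u_1,\dots,u_\mu$, counted with multiplicity. The
\emph{Lyashko--Looijenga map} is
\[
\LL(s)=\prod_{i=1}^{\mu}(u-u_i)\in\C[u].
\]
The \emph{bifurcation diagram of functions} is the hypersurface
$\Sigma\subset B$ where $\LL(s)$ has a multiple root. It is the union of the
caustic and the Maxwell stratum. We write $U(s)$ for the complement of
$\Sigma$ in a small ball centred at $s$, and we put $U_f=U(0)$.

The \emph{$\mu$-constant stratum} $S\subset B$ consists of the $s$ such that
$F_s$ has only one critical point. For $s\in S$, the space $U(s)$ is the
complement associated with that critical point. Fix a complex analytic Whitney
stratification of $B$ compatible with $\Sigma$ and $S$. We call $s\in S$
\emph{general} if its stratum is open in $S$. The remaining points form a
nowhere dense analytic subset of $S$.

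\begin{thm}\label{main}
Let $f$ be any isolated hypersurface singularity and let $s$ be a general point
of its $\mu$-constant stratum. Then $U(s)$ is a $K(\pi,1)$ space if and only if
$f$ is simple.
\end{thm}

The closest earlier result is due to Jaworski \cite{Ja}, and was refined by
Hertling and Roucairol \cite{HR}. For the three parabolic (simple elliptic)
classes, $\LL$ is a covering outside $\Sigma$ on a \emph{global} family in
which the modulus takes all its values. Hence the global complement is a
$K(\pi,1)$. This does not conflict with Theorem \ref{main}, which concerns
germs. Vassiliev \cite[\S 1]{Va} discusses the failure of the covering property
for non-simple germs, but that failure does not decide whether the complement
is aspherical. For the related problem on discriminants, Kn\"orrer \cite{Kn}
found a counterexample among complete intersections.

The basic obstruction is familiar from generic hyperplane arrangements
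\cite{Ha}: the fundamental group of an aspherical complex of dimension $k$
cannot contain $\Z^{k+1}$. If $S$ has codimension $k$ at a general point $s$,
then $U(s)$ has homotopical dimension at most $k$. By the theorem of Gabrielov,
Lazzeri and L\^e \cite{Ga,La,Le}, $S$ is exactly the locus where all critical
values coincide, and successive collisions of critical values give $k$
commuting loops. We gain one more loop by letting the collisions pass through a
singularity of type $Q_{10}$, $Z_{11}$ or $E_{12}$. This works unless the
singularity is simple, parabolic or hyperbolic. For the last two kinds we use a
second obstruction, based on distinguished bases.

Sections 2 and 3 develop the two obstructions and Section 4 proves the theorem.
The last section gives two applications, one of which treats some non-general
points of $S$. We do not settle the question at all non-general points.

\section{Commuting loops of Morsifications}

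The homotopy type of $U_f$ does not change if we add squares of new variables
to $f$, multiply $f$ by a non-zero constant, or use another versal unfolding.
Let $\Conf_\mu$ be the space of monic polynomials of degree $\mu$ with distinct
roots. It is a $K(\pi,1)$ for the braid group $\Br_\mu$. We use the following
facts.

\begin{enumerate}
\item[(P1)] The germ $(B,s)$ is the product of the bases of the semiuniversal
unfoldings of the critical points of $F_s$. The factor of a Morse point is a
line, with the critical value as coordinate. In particular
$\LL\colon B\smallsetminus\Sigma\to\Conf_\mu$ is a local biholomorphism
\cite[\S 2]{HR}.
\item[(P2)] For a simple singularity the germ of $\LL$ is finite \cite{Lo,Ly}.
\item[(P3)] If $F_s$ has only one critical value, then it has only one critical
point \cite{Ga,La,Le}.
\item[(P4)] The base germ of a semiuniversal unfolding has a finite
automorphism group as an $F$-manifold. In particular, the automorphisms of the
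unfolding induce only finitely many automorphisms of the base
\cite[Theorem 4.14]{He}, \cite[\S 3.1]{HR}.
\end{enumerate}

\begin{defi}
Let $Y$ be a space with a continuous map to $\Conf_\mu$. A loop in $Y$ is
\emph{pure} if each root returns to its initial position. Its \emph{winding
vector} consists of the winding numbers of all the differences $u_i-u_j$. We
denote by $\rho(Y)$ the largest number of commuting pure elements of
$\pi_1(Y,y)$, for some $y\in Y$, with linearly independent winding vectors.
\end{defi}

Such elements generate a free abelian group of rank $\rho(Y)$. We write $T^j$
for the real torus of dimension $j$.

\begin{lem}\label{torus}
Let $(Z,0)$ be an irreducible analytic germ and $W\subsetneq Z$ an analytic
subgerm. Let $\psi_1,\dots,\psi_\ell$ be holomorphic functions which vanish at
$0$ and have no zeros outside $W$. Suppose that their common zero set has
codimension at least $j$. Then there are maps $T^j\to Z\smallsetminus W$, with
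image arbitrarily close to $0$, for which the matrix of winding numbers of the
$\psi_i$ has rank $j$.
\end{lem}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. We may replace $Z$ by
its normalisation. Let $Z'$ be an irreducible component of the germ
$\{\psi_1=0\}$. There is an analytic subgerm $W'\subsetneq Z'$ such that, at
the points of $Z'\smallsetminus W'$, both $Z$ and $Z'$ are smooth, $W$
coincides with $Z'$, and $\psi_1$ is a unit times a power of an equation of
$Z'$. We may assume that the $\psi_i$ which are not identically zero on $Z'$
have no zeros on $Z'\smallsetminus W'$. Their common zero set has codimension
at least $j-1$ in $Z'$, so induction gives a map
$T^{j-1}\to Z'\smallsetminus W'$.

Let $p$ be a smooth tubular retraction onto $Z'$, defined near the image of
this map. For small $\varepsilon>0$, the restriction of
$(p,\psi_1/\varepsilon)$ to $\{|\psi_1|=\varepsilon\}$ is a finite covering
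over that image times $S^1$. Pull it back to $T^{j-1}\times S^1$ and take a
connected component. This is a $j$-torus mapping to $Z\smallsetminus W$. The
function $\psi_1$ winds only in the direction of the last circle, and the
functions used on $Z'$ have rank $j-1$ in the other directions.
\end{proof}

\begin{lem}\label{slice}
Let $\Delta\subset(\C^N,0)$, $N\ge3$, be a hypersurface. Let $a$ be a
coordinate such that the reduced equation of $\Delta$ has non-zero and reduced
restriction to $\{a=0\}$. In suitable linear coordinates which include $a$,
there is an arbitrarily small polydisc $D$ such that, for all small $t>0$:
\begin{enumerate}
\item the inclusion of $D_t=(D\smallsetminus\Delta)\cap\{a=t\}$ in
$D\smallsetminus\Delta$ induces an isomorphism on $\pi_1$;
\item for some $q\in\C^{N-1}$, the disc $\{|a|\le t\}\times\{q\}$ lies in
$D\smallsetminus\Delta$, and its boundary commutes with the image of
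$\pi_1(D_t,(t,q))$ in the fundamental group of
$(D\smallsetminus\Delta)\cap\{|a|=t\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose coordinates $(a,y,z)\in\C\times\C^{N-2}\times\C$ in which $\Delta$ is
given by a Weierstrass polynomial in $z$. By hypothesis its discriminant locus
$\Gamma$ does not contain $\{a=0\}$. So we may assume that $\Gamma$ is empty or
is given by a reduced Weierstrass polynomial in $y_1$. Take a polydisc
$D=D'\times D_z$ adapted to both polynomials.

By the Zariski--van Kampen theorem, $\pi_1(D\smallsetminus\Delta)$ is the
fundamental group of a general punctured $z$-disc modulo the relations
$x=\beta(x)$, where $\beta\in\pi_1(D'\smallsetminus\Gamma)$ acts by braid
monodromy. The group $\pi_1(D_t)$ has the same description, with $D'$ replaced
by $D'\cap\{a=t\}$. By the same theorem, $\pi_1(D'\smallsetminus\Gamma)$ is
generated by the loops in any $y_1$-disc transverse to $\Gamma$. For all small
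$t>0$ the slice $\{a=t\}$ contains such a disc. Hence the two presentations
coincide, which proves (1).

Choose $y_0$ with $(0,y_0)\in D'\smallsetminus\Gamma$ and $z_0$ near the
boundary of $D_z$, and put $q=(y_0,z_0)$. For small $t$, the punctured
$z$-discs over $\{|a|\le t\}\times\{y_0\}$ form a trivial bundle with the
section $z=z_0$. So the circle in (2) commutes with the loops in the $z$-disc
over $(t,y_0)$, and these generate $\pi_1(D_t)$.
\end{proof}

We apply this to the six weighted homogeneous polynomials $e$ in the table
below, where $d$ is the degree of $e$ and $d+\nu$ is the degree of its Hessian.
Each $e$ has a deformation $e'$ with exactly two critical values and only
simple critical points. The last column lists the critical points on the two
levels.
\[
\begin{array}{c|l|c|c|c|l|l}
 & e & \text{weights} & d & \nu & e' & \text{critical points}\\ \hline
P_8 & x^3+y^3+z^3 & 1,1,1 & 3 & 0 & e-3z & D_4\,;\ D_4\\
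X_9 & x^4+y^4 & 1,1 & 4 & 0 & e-2y^2 & A_3\,;\ 2A_3\\
J_{10} & x^3+y^6 & 2,1 & 6 & 0 & e-3x & A_5\,;\ A_5\\
Q_{10} & x^2z+y^3+z^4 & 9,8,6 & 24 & 2 & e-3y & D_5\,;\ D_5\\
Z_{11} & x^3y+y^5 & 4,3 & 15 & 1 & e-2y^4+y^3 & E_7+A_2\,;\ A_2\\
E_{12} & x^3+y^7 & 7,3 & 21 & 1 & e-3x & A_6\,;\ A_6
\end{array}
\]
For $Z_{11}$ we have $e'=x^3y+y^3(y-1)^2$, with critical points $(0,0)$,
$(0,1)$ and $(0,3/5)$. In the other rows the variables separate.

Let $\mu_0$ be the Milnor number of $e$. The Jacobian algebra of $e$ has a
monomial basis $m_1=1,\dots,m_{\mu_0}$ containing the monomials of $e'-e$. The
last element has degree $d+\nu$ and the others have degree less than $d$.
Consider the unfolding and the $\C^*$-action
\begin{equation}\label{model}
e+\sum_{i<\mu_0}c_im_i+a\,m_{\mu_0},\qquad
\sigma\cdot(c_i,a)=(\sigma^{\,d-\deg m_i}c_i,\ \sigma^{-\nu}a).
\end{equation}
The action multiplies critical values by $\sigma^d$. Let $M\subset\C^{\mu_0}$
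be the saturation of a small polydisc under this action and under translations
in $c_1$. The map $\LL$, the hypersurface $\Sigma$ and property (P1) extend to
$M$ by equivariance. The open set $M$ contains the hyperplane $\{a=0\}$, and
hence the point $e'$. If $\nu>0$, it also contains the $a$-axis.

\begin{prop}\label{extra}
For all small $t>0$ there is a subset
$Y_t\subset(M\smallsetminus\Sigma)\cap\{a=t\}$ with $\rho(Y_t)\ge\mu_0-1$. All
the $Y_t$ lie in one bounded subset of $\C^{\mu_0}$.
\end{prop}

\begin{proof}
By (P1) and (P2), the germ of $\LL$ at $e'$ is finite. We first check that
Lemma \ref{slice} applies to the germ $(\Sigma,e')$.

At a point $(c,0)$ we identify the tangent space of $M$ with the Jacobian
algebra of the polynomial \eqref{model}. The sum of the Grothendieck residues
of $m_i$ is a holomorphic function of $c\in\C^{\mu_0-1}$, homogeneous of degree
$\deg m_i-d-\nu$. For $i<\mu_0$ this degree is negative, so the sum is zero;
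this is the Euler--Jacobi formula. Thus the residue vanishes on the tangent
space of $\{a=0\}$. On the other hand, the vector $\partial/\partial u$ of the
factor of a Morse point is the idempotent of that point. Its residue is the
inverse of the Hessian, which is not zero. Therefore $\partial/\partial u$ is
transverse to $\{a=0\}$.

Every component of $\Sigma\cap\{a=0\}$ at $e'$ has dimension at least
$\mu_0-2$. Since $\LL$ is finite, a general point of the component has at least
$\mu_0-2$ distinct critical values. As $\mu_0>4$, one of them, say $u$, has
multiplicity one. Near that point $\Sigma$ is a cylinder in the direction
$\partial/\partial u$, so its intersection with $\{a=0\}$ is proper and
reduced. Hence Lemma \ref{slice} applies. Let $D\subset M$ be the polydisc
which it provides, taken so small that the critical values stay in two
separate clusters.

Near $\LL(e')$ consider the following torus $T^{\mu_0-2}\subset\Conf_{\mu_0}$.
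In each cluster one root is fixed, and the others move independently on small
circles around it with distinct radii. As $\LL$ is finite at $e'$, a finite
cover of this torus lifts to $D\smallsetminus\Sigma$. By
Lemma \ref{slice}(1) we obtain $\mu_0-2$ commuting pure loops in $D_t$. Their
winding vectors are independent and vanish on pairs from different clusters.

Now consider the space of pairs
$(\sigma,y)\in S^1\times(D\smallsetminus\Sigma)$ with $a(y)=\sigma^\nu t$, and
let $Y_t$ be its image under $(\sigma,y)\mapsto\sigma\cdot y$. Then $a=t$ on
$Y_t$. The loop $\sigma\mapsto(\sigma,(\sigma^\nu t,q))$ commutes with the
preceding loops. This is obvious if $\nu=0$ and follows from
Lemma \ref{slice}(2) if $\nu>0$. Its image in $Y_t$ has winding vector
$(d,\dots,d)$, which is independent of the others.
\end{proof}

\section{Distinguished bases and asphericity}

We recall the construction of distinguished bases (see \cite[\S 2.5]{HR}). Let
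$H$ be the Milnor lattice of $f$ and $h$ its monodromy. For every $s$ we
identify $H$ with the middle homology of the fibre of $F_s$ over the top point
of the disc of values. Let $\cR\subset\Conf_\mu$ be the set of polynomials
whose roots all have the same imaginary part. It is a contractible closed
submanifold of real codimension $\mu-1$, and we write
$\Br_\mu=\pi_1(\Conf_\mu,\cR)$.

A \emph{marking} of $s\in U_f$ is a homotopy class of paths from $\LL(s)$ to
$\cR$. It determines a homomorphism $\pi_1(U_f,s)\to\Br_\mu$. It also
determines a distinguished basis of $H$, up to the signs of its elements, by
transport of the paths going straight up from a configuration in $\cR$. This
basis is constant when the marked point moves continuously, so it is fixed by
the image of $\pi_1(U_f,s)$. A change of marking changes the basis by the usual
action of $\Br_\mu$. This action commutes with $h$, and the full twist, which
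generates the centre, acts as $h^{\pm1}$.

Only finitely many bases are realised over a given configuration with a given
system of paths (compare \cite[\S 1.1]{Va}). The next lemma turns a finiteness
property of this kind into an obstruction.

\begin{lem}\label{finite}
Let $A\cong\Z^{\mu-2}$ be a subgroup of $\Br_\mu$, $\mu\ge 3$, which meets the
centre trivially. Consider all marked points $s\in U_f$ for which the inclusion
$A\subset\Br_\mu$ lifts to a homomorphism $A\to\pi_1(U_f,s)$. If $U_f$ is a
$K(\pi,1)$, their distinguished bases lie in finitely many orbits of
$\langle h\rangle$.
\end{lem}

\begin{proof}
Let $S^1$ act on $\Conf_\mu$ by rotating the roots. The set
\[
K=\{(\sigma,s')\in S^1\times U_f:\ \sigma\cdot\LL(s')\in\cR\}
\]
is relatively compact and semianalytic, so it has finitely many connected
components. For $(\sigma,s')\in K$, rotation gives a marking of $s'$, well
defined up to full twists. The resulting basis is locally constant on $K$
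modulo $\langle h\rangle$. So these bases form a set $\mathcal B$ with finitely
many $\langle h\rangle$-orbits.

Let $A'\cong\Z^{\mu-1}$ be generated by $A$ and the full twist. Let
$\widehat C\simeq T^{\mu-1}$ be the corresponding covering of $\Conf_\mu$ and
let $\widehat\cR$ be the preimage of $\cR$. In the Fox--Neuwirth decomposition
\cite{FN} by imaginary parts, $\cR$ is the only cell of codimension $\mu-1$ and
the other cells have smaller codimension. Passing to the dual complex,
$\Conf_\mu\smallsetminus\cR$ has homotopical dimension at most $\mu-2$. Hence
\[
\Z=H_{\mu-1}(\widehat C)\longrightarrow
H_{\mu-1}(\widehat C,\widehat C\smallsetminus\widehat\cR)
\]
is injective. So the fundamental class has non-zero intersection number with
some component of $\widehat\cR$. This component corresponds to a coset
$A'\beta$, which depends only on $A$ and our choice.

Now let $s$ be a marked point as in the statement, with basis $\delta$. Since
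$U_f$ is aspherical, the lift of $A$ is induced by a map
$\iota\colon T^{\mu-2}\to U_f$. The map
$(\sigma,\theta)\mapsto\sigma\cdot\LL(\iota(\theta))$ lifts to a homotopy
equivalence $S^1\times T^{\mu-2}\to\widehat C$. It therefore meets the chosen
component, say at $(\sigma,\theta)$. Transport the marking of $s$ to
$\iota(\theta)$ along the torus. It differs from the marking by rotation by an
element of $A'\beta$. The group $A$ fixes $\delta$, so $A'$ moves $\delta$ only
by powers of $h$. Hence $\delta\beta\in\mathcal B$, that is,
$\delta\in\mathcal B\beta^{-1}$.
\end{proof}

\begin{prop}\label{parhyp}
If $f$ is parabolic or hyperbolic, then $U_f$ is not a $K(\pi,1)$.
\end{prop}

\begin{proof}
We take $n=3$ and use the versal unfolding by all polynomials of sufficiently
large bounded degree. For $(p_0,q_0,r_0)$ equal to $(3,3,3)$, $(2,4,4)$ or
$(2,3,6)$, put
\[
e_\lambda=x^{p_0}+y^{q_0}+z^{r_0}+\lambda xyz,\qquad \mu_0=p_0+q_0+r_0-1 .
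\]
In the parabolic case $f$ is one of the $e_\lambda$. In the hyperbolic case we
may take $f=x^p+y^q+z^r+xyz$ with $1/p+1/q+1/r<1$, and we choose the triple so
that $p_0\le p$, $q_0\le q$ and $r_0\le r$.

Let $V_\lambda$ be the set of polynomials $e_\lambda+(\text{terms of lower
weight})$ with $\mu_0$ distinct critical values. By generic triviality
\cite{Ve}, there is a cofinite set $\Lambda\subset\C$ over which the
$e_\lambda$ have isolated singularities and the $V_\lambda$ form a fibre bundle
$V$. Fix $\lambda_0\in\Lambda$. Let $H_0$ be the Milnor lattice of
$e_{\lambda_0}$ and let $G$ be its monodromy group over $\Lambda$. The radical
of $H_0$ is rationally the first homology of the elliptic curve defined by
$e_{\lambda_0}$. The $j$-invariant is not constant on $\Lambda$, so $G$ acts on
this homology through a subgroup of finite index in $\mathrm{SL}_2(\Z)$. In
particular,
\begin{equation}\label{big}
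G\text{ has no cyclic subgroup of finite index.}
\end{equation}

In the first three rows of the table, the polynomials $e+t\,m_{\mu_0}$ (plus a
square if needed) are equivalent to polynomials $e_\lambda$ by weighted
homogeneous coordinate changes. Infinitely many $\lambda$ occur in this way. By
Proposition \ref{extra} there are $\lambda\in\Lambda$, a marked point of
$V_\lambda$, and a subgroup $A_0\cong\Z^{\mu_0-1}$ of $\Br_{\mu_0}$ which lifts
to $\pi_1(V_\lambda)$. We transport these data to $\lambda_0$ along paths in
$\Lambda$. The subgroup $A_0$ does not change, while a change of path changes
the basis by an element of $G$. We obtain a basis $\delta$ of $H_0$ such that,
for every $g\in G$, there is a marked point of $V_{\lambda_0}$ with basis
$g\delta$ at which $A_0$ lifts. The lift takes place in a compact subset
$X_g\subset V_{\lambda_0}$.

We claim that, for a suitable $\lambda_0$, there are an embedding
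$H_0\subset H$ and a subgroup $A$ as in Lemma \ref{finite} with the following
property. For every $g\in G$, the group $A$ lifts at a marked point of $U_f$
whose basis begins with $g\delta$.

If $f$ is parabolic, take $e_{\lambda_0}$ close to $f$ and shrink $X_g$ into
$U_f$ by the $\C^*$-action. For $A$ take any subgroup of $A_0$ of rank $\mu-2$
which meets the centre trivially.

If $f$ is hyperbolic, put $\ell=\mu-\mu_0$ and consider the deformation
\begin{equation}\label{family}
xyz+x^{p_0}P(x)+y^{q_0}Q(y)+z^{r_0}R(z),
\end{equation}
where $P,Q,R$ are monic of degrees $p-p_0$, $q-q_0$, $r-r_0$. Its base is
$(\C^\ell,0)$. The origin is a critical point with value $0$ and Milnor number
at least $\mu_0$, and this number equals $\mu$ only for $f$ itself. By (P3),
the map $\LL/u^{\mu_0}\colon(\C^\ell,0)\to(\C^\ell,0)$ has zero fibre $\{0\}$,
so it is finite. Hence the remaining critical values $v_1,\dots,v_\ell$ are
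distinct and non-zero in general. We apply Lemma \ref{torus} to the functions
$v_i$ on a component of the finite cover which orders them. This gives a torus
$T^\ell$ of members of \eqref{family} on which $P(0)Q(0)R(0)\ne0$, the $v_i$
are distinct and non-zero, and their winding matrix has rank $\ell$.

After passing to a finite cover of $T^\ell$, we can rescale $x,y,z$
continuously so that the part of lowest weight in \eqref{family} becomes
$e_{\lambda(\theta)}$, $\theta\in T^\ell$. Since the torus is close to $f$, the
function $\lambda$ takes values in a punctured neighbourhood of $\infty$
contained in $\Lambda$. So $\lambda$ is null-homotopic in $\Lambda$ on some
subtorus $T^{\ell-1}$. Let $\lambda_0$ be its value at the base point. Lifting
a based null-homotopy, we get a map $T^{\ell-1}\times X_g\to V$ over $\lambda$.
It is the inclusion over the base point, and it is homotopic to the projection
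to $X_g$ relative to that slice.

We shrink the terms of lower weight of these polynomials by the $\C^*$-action
and add them to the corresponding members of \eqref{family}. For a sufficiently
small scale this gives a map $T^{\ell-1}\times X_g\to U_f$. Indeed, $\ell$
critical values are close to the $v_i(\theta)$. The other $\mu_0$ form a small
cluster which, after rescaling, is uniformly close to the configuration given
by the map to $V$. Fix a marking of the configuration $(0,v_1,\dots,v_\ell)$ at
the base point in which $0$ comes first, and insert the marking of the cluster.
The resulting basis begins with $g\delta$, for an embedding $H_0\subset H$
independent of $g$.

Let $A$ be the image of $\Z^{\ell-1}\times A_0$ in $\Br_\mu$. It is obtained
from the braids of $(0,v_1,\dots,v_\ell)$ by cabling the strand of $0$ and
inserting $A_0$. So it is independent of $g$ and has rank
$(\ell-1)+(\mu_0-1)=\mu-2$. It lifts to $\pi_1(U_f)$ and hence fixes a
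distinguished basis. The monodromy of a hyperbolic singularity has infinite
order (see \cite{Eb}), so $A$ meets the centre trivially. This proves the
claim.

Suppose that $U_f$ is a $K(\pi,1)$. By Lemma \ref{finite}, and since there are
only finitely many choices of signs, the tuples $g\delta$ lie in finitely many
$\langle h\rangle$-orbits. If $g\delta$ and $g'\delta$ lie in the same orbit,
then $g'g^{-1}$ is the restriction of a power of $h$. The elements of $G$ with
this property form a cyclic subgroup, which must then have finite index. This
contradicts \eqref{big}.
\end{proof}

\section{Main theorem}

We use the following part of Arnold's classification
\cite[Chapters 15 and 16]{AGV}, \cite{Br}. A singularity which is not simple,
parabolic or hyperbolic has arbitrarily small deformations with a critical
point of type $Q_{10}$, $Z_{11}$ or $E_{12}$.

\begin{thm}\label{rank}
Suppose that $f$ is not simple, parabolic or hyperbolic, and let
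$k=\mu-\dim_0S$. Then $\rho(U_f)\ge k+1$. In particular $\pi_1(U_f)$ contains
$\Z^{k+1}$.
\end{thm}

\begin{proof}
Choose $e$ in one of the last three rows of the table such that $f$ is adjacent
to its class. We keep the notation $\mu_0$, $\nu$, $M$ of Section 2, so that
$\nu>0$, and we put $\ell=\mu-\mu_0$.

Consider the tuples $(s,x_0,v_1,\dots,v_\ell)$ with the following properties.
The point $x_0$ is a critical point of $F_s$, with value $v_0$, at which
$F_s-v_0$ is stably equivalent to $e+a\,m_{\mu_0}$ for some $a\ne0$. The $v_i$
are the other critical values, and $v_0,\dots,v_\ell$ are distinct. The
condition on $x_0$ says that a finite jet lies in one orbit of the group of
coordinate changes and affine changes of values. So the tuples form a
constructible set. By (P1) it has pure dimension $\ell+2$ and the origin lies
in its closure. Let $Z$ be an irreducible component of this closure at the
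origin. There is an analytic subgerm $W\subsetneq Z$ such that
$Z\smallsetminus W$ consists of tuples as above.

The projection $Z\to B$ is finite. By (P3) it maps the common zero set of the
functions $v_i-v_0$ into $S$. So this zero set has codimension at least
\[
(\ell+2)-(\mu-k)=k+2-\mu_0
\]
in $Z$. Put $j=\max(0,k+2-\mu_0)$. Lemma \ref{torus} gives a map
$\theta\mapsto z(\theta)$ from $T^j$ to $Z\smallsetminus W$, as close to the
origin as we wish, such that the winding matrix of the $v_i-v_0$ has rank $j$.

Next we identify the unfoldings of the critical points $x_0$ along this torus.
By a \emph{chart} at $z=(s,x_0,v_1,\dots,v_\ell)\in Z\smallsetminus W$ we mean
a map germ
\[
\varphi\colon(B,s)\longrightarrow\bigl(M,(v_0,0,\dots,0,a)\bigr),\qquad a\ne0,
\]
which induces the germ of $F$ at $(x_0,s)$ from \eqref{model}, up to adding
squares and changing coordinates in the fibres. Charts exist by versality.
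There are finitely many at each $z$. Indeed, the modulus $a$ is determined up
to finitely many choices, and two charts with the same $a$ differ by an element
of the finite group in (P4).

The number of charts does not depend on $z$. This is because all our germs are
equivalent up to affine changes of values, and such changes are realised on $M$
by the $\C^*$-action and the translations. A chart at $z$ gives a chart at the
nearby points of $Z\smallsetminus W$, and distinct charts remain distinct.
Therefore the charts form a finite covering of $Z\smallsetminus W$.

After replacing $T^j$ by a finite cover, we have a continuous family of charts
$\varphi_\theta$ with moduli $a(\theta)$, and a continuous function
$b\colon T^j\to\C^*$ with $b(\theta)^{-\nu}=a(\theta)$. By (P1), each
$(\varphi_\theta,v_1,\dots,v_\ell)$ is a local coordinate system on $B$. By
compactness, the inverses of these systems are defined on neighbourhoods of a
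uniform size.

Let $\varepsilon>0$ be small, put $t=\varepsilon^\nu$, and take $Y_t$ from
Proposition \ref{extra}. For $y\in Y_t$, the last coordinate of
$(\varepsilon b(\theta))\cdot y$ is exactly $a(\theta)$. The other coordinates
tend to $0$ uniformly as $\varepsilon\to0$, since the $Y_t$ are uniformly
bounded. So we can define $\Psi(\theta,y)\in B$, near the image of $z(\theta)$,
by
\[
\varphi_\theta(\Psi(\theta,y))
=(v_0(\theta),0,\dots,0)+(\varepsilon b(\theta))\cdot y,
\qquad v_i(\Psi(\theta,y))=v_i(\theta)\quad(1\le i\le\ell).
\]
The critical values at $\Psi(\theta,y)$ are $v_1(\theta),\dots,v_\ell(\theta)$
and the cluster
\[
v_0(\theta)+(\varepsilon b(\theta))^d\,u_i(y),\qquad i=1,\dots,\mu_0 .
\]
They are distinct for small $\varepsilon$, so $\Psi$ is a continuous map
$T^j\times Y_t\to U_f$.

The $j$ generators of $\pi_1(T^j)$ and the $\mu_0-1$ loops in $Y_t$ give
commuting pure loops in $U_f$. The former have independent winding numbers on
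the differences between the $v_i$ and the cluster. The latter have zero winding
on these differences and independent winding numbers inside the cluster. Hence
$\rho(U_f)\ge j+\mu_0-1\ge k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f$ is simple, then $F_s-f$ is constant and $U(s)$ is a $K(\pi,1)$ by
\cite{Lo,Ly}.

Suppose that $f$ is not simple. Then the critical point of $F_s$ is not simple
either. Otherwise (P2) would show that $S$ has dimension one at $s$. The
component of $S$ through $s$ contains $0$ and is invariant under adding
constants, so $F_s-f$ would be constant.

If the critical point of $F_s$ is parabolic or hyperbolic, we apply
Proposition \ref{parhyp}. In the remaining cases, let $k$ be the codimension of
$S$ at $s$. By Theorem \ref{rank} applied to $F_s$, the group $\pi_1(U(s))$
contains $\Z^{k+1}$. Since $s$ is general, its Whitney stratum has codimension
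$k$. By local topological triviality, $U(s)$ is homotopy equivalent to the
complement of $\Sigma$ in a small ball of a normal slice. This complement is a
Stein manifold of dimension $k$, so it has the homotopy type of a complex of
dimension at most $k$ \cite{AF}. Thus $H_{k+1}$ vanishes for every covering of
$U(s)$. If $U(s)$ were aspherical, one of its coverings would be homotopy
equivalent to $T^{k+1}$, a contradiction.
\end{proof}

\section{Applications}

\subsection{}
Theorem \ref{main} characterises the simple singularities by the topology of
the bifurcation diagram.

\begin{cor}
For an isolated hypersurface singularity $f$, the following are equivalent:
\begin{enumerate}
\item $f$ is simple;
\item $U(s)$ is a $K(\pi,1)$ for every $s\in B$;
\item $U(s)$ is a $K(\pi,1)$ for every $s$ in some non-empty open subset
of $S$.
\end{enumerate}
\end{cor}

\begin{proof}
If $f$ is simple, then $\LL$ is finite at every $s$. So $U(s)$ is homotopy
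equivalent to a covering of a product of configuration spaces, one for each
critical value of $F_s$. This gives (2), which clearly implies (3). Finally,
(3) implies (1) by Theorem \ref{main}, because the general points are dense
in $S$.
\end{proof}

\subsection{}
The construction of Theorem \ref{rank} can be carried out at several critical
points at once. This reaches points of $S$ which are not general.

\begin{cor}
Suppose that $f$ has arbitrarily small deformations with $N$ critical points,
each of type $Q_{10}$, $Z_{11}$ or $E_{12}$. If the Whitney stratum of $0$ has
dimension greater than $\dim_0S-N$, then $U_f$ is not a $K(\pi,1)$.
\end{cor}

\begin{proof}
We may fix the $N$ types, with Milnor numbers $\mu_1,\dots,\mu_N$. Put
$k=\mu-\dim_0S$. Define $Z$ as in the proof of Theorem \ref{rank}, now with $N$
marked critical points on distinct levels. Then
$\dim Z=\mu-\sum(\mu_i-2)$. By (P3) and Lemma \ref{torus}, we obtain a torus of
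dimension $j\ge k-\sum(\mu_i-2)$ on which the differences of the distinct
critical values have a winding matrix of rank $j$. We choose charts and insert
a set $Y_t$ at each marked point. As before, this gives
\[
\rho(U_f)\ge j+\sum_{i=1}^N(\mu_i-1)\ge k+N .
\]
A normal slice at $0$ has dimension less than $k+N$, and we conclude as in the
proof of Theorem \ref{main}.
\end{proof}

\end{document}
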